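\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Gin{{\rm Gin}}
\def\lex{{\rm lex}}
\def\OO{{\mathcal O}}
\def\bR{\bar R}

\begin{document}

\title{Artinian level algebras of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahn and Shin showed that a level algebra of codimension $3$ with $h_{d-1}=h_d<h_{d+1}$ has $h_d\ge 3d+3$, and that this bound is attained for some value of $h_{d+1}$. We treat every codimension and every value of $h_{d+1}$. For $d\ge4$ and each $r\ge3$, we determine all triples $(h_{d-1},h_d,h_{d+1})$ with $h_{d-1}\ge h_d$ that occur for level quotients of a polynomial ring in $r$ variables. We also bound every earlier entry $h_i$ in terms of $h_d$ and $h_{d+1}$. These bounds are attained simultaneously unless an explicit invariant lies between $1$ and $r-2$. The main tool is a refinement, in characteristic zero, of Green's Hyperplane Restriction Theorem.
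\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic zero and $R=k[x_1,\dots,x_r]$ with $r\ge3$. We put $n=r-1$ and $N_i=\dim R_i=\binom{n+i}{n}$. The {\em Hilbert function} of a graded quotient $A=R/I$ is the sequence $h_i=\dim A_i$.

For $i\ge 1$, a positive integer $m$ has a unique expansion
$$
m_{(i)}=\binom{m_i}{i}+\dots+\binom{m_j}{j},\qquad m_i>\dots>m_j\ge j\ge1 .
$$
As in \cite{BG} we write
$$
(m_{(i)})^u_v=\binom{m_i+u}{i+v}+\dots+\binom{m_j+u}{j+v},\qquad (0_{(i)})^u_v=0,
$$
where a binomial coefficient is zero if its lower entry is negative or exceeds its upper entry. An {\em $O$-sequence} is a sequence of nonnegative integers with $h_0=1$ and $h_{i+1}\le((h_i)_{(i)})^1_1$ for $i\ge1$. It is {\em differentiable} if its first difference is again an $O$-sequence.

An Artinian algebra $A$ is {\em level} if its socle lies in a single degree, the {\em socle degree}. Its Hilbert function is then a {\em level $O$-sequence}, and its {\em codimension} is $h_1$. We allow $I$ to contain linear forms, so a level quotient of $R$ is a level algebra of codimension at most $r$. The graded Betti numbers of an ideal $I$ are denoted by $\beta_{i,j}(I)$, with $\beta_{0,j}$ counting generators.

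Several results forbid a level $O$-sequence to fall or pause while its entries are small. Geramita, Harima, Migliore and Shin \cite{GHMS} excluded $h_{d-1}>h_d=h_{d+1}$ for $h_d\le d+1$, in any codimension. In codimension $3$, Ahn and Shin \cite{AS1} raised this bound to the optimal value $2d+3$. In \cite{AS2} they proved, again in codimension $3$, that
\begin{itemize}
\item[(a)] $h_{d-1}=h_d<h_{d+1}$ is impossible if $h_d\le3d+2$, and
\item[(b)] it is possible, with $h_{d+1}=h_d+1$, if $3d+3\le h_d\le N_{d-1}$.
\end{itemize}
Their proof cancels terms in the resolution of the lex-segment ideal $I^\lex$, and rests on a study of the condition $\beta_{1,d+2}(I^\lex)=\beta_{2,d+2}(I^\lex)$. In another direction, Zanello \cite[Theorem 3.8]{Z2} found the entrywise largest level $O$-sequence $(1,r,\dots,h_d,2)$ with a given $h_d>r$, and with $h_d=r$ when $r\le5$.

We extend these results to all codimensions and all values of $h_{d+1}$. For integers $m,\kappa\ge0$, $t\ge1$ and $0\le i\le d+1$, put
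\begin{equation}\label{defs}
\begin{gathered}
\sigma_i(m)=(m_{(d+1)})^{i-d-1}_{i-d-1},\qquad P_i(m)=\sigma_0(m)+\dots+\sigma_i(m),\\
\Phi_t(\kappa)=q\binom{n+t-1}{t}+\binom{\rho+t-1}{t},\quad\text{where }\kappa=qn+\rho,\ 0\le\rho<n .
\end{gathered}
\end{equation}
Let $d\ge4$ and $\delta\ge1$, and let $\kappa^*\ge0$ be the least integer with $\Phi_2(\kappa^*)\ge\sigma_d(\kappa^*+\delta)$. We prove in Theorem~\ref{T:threshold} that $R$ has a level quotient with $h_{d-1}=h_d=b$ and $h_{d+1}=b+\delta$ if and only if
$$
P_d(\kappa^*+\delta)+\kappa^*+\lceil\kappa^*/n\rceil\ \le\ b\ \le\ N_{d-1}.
$$
For $d\ge11$ the first values of the lower bound are as follows. The theorem of \cite{AS2} is the upper left entry.
$$
\begin{array}{|c||c|c|c|c|}\hline
 &\delta=1&\delta=2&\delta=3&\delta=4\\ \hline\hline
r=3&3d+3&6d-3&9d-18&12d-42\\ \hline
r=4&3d+3&5d-1&6d-5&9d-20\\ \hline
r\ge5&3d+3&5d-1&6d-5&8d-15\\ \hline
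\end{array}
$$
This is a special case of Theorem~\ref{T:triples}. For $d\ge4$, that theorem decides all triples with $h_{d-1}\ge h_d$, and all triples with $h_d\le\min\{2h_{d+1},N_d-N_3\}$. We also prove the following.
\begin{itemize}
\item[(a)] All the entries $h_i$ with $i<d$ have explicit upper bounds in terms of $r$, $h_d$ and $h_{d+1}$. Outside an explicit range, one level algebra attains all of them. In three variables an entrywise largest sequence always exists, while in eight variables it need not (Theorem~\ref{T:max} and Example~\ref{E:nomax}).
\item[(b)] If $\beta_{r-2,d+r-1}(I^\lex)=\beta_{r-1,d+r-1}(I^\lex)$, then $(h_0,\dots,h_{d+1})$ is level exactly when it is differentiable (Theorem~\ref{T:betti}).
\item[(c)] In any codimension, a level $O$-sequence with $h_d<h_{d+1}$ and $h_d\le3d+2$ is strictly increasing up to degree $d+1$ (Corollary~\ref{C:3d}).
\end{itemize}
We do not classify all triples. Example~\ref{E:fail} shows that our criterion can fail for $d=3$ and for $h_d>N_d-N_3$. When $h_{d-1}<h_d$ and $h_d>2h_{d+1}$, we do not determine how small $h_{d-1}$ can be.

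Like \cite{AS1,AS2}, we study the kernel of multiplication by a general linear form. The new ingredient is Theorem~\ref{T:green}, which bounds this kernel by the defect in Green's theorem. Cases of equality in Green's theorem were studied in \cite{G1,BZ,AMS}. Our constructions use the method of Iarrobino \cite{Ia}, which adjoins general forms to an inverse system. It was applied to related questions in \cite{CI,Z1,Z2,AS1,AS2}.

Section 2 collects the preliminaries. Section 3 refines Green's theorem and derives the upper bounds. Section 4 treats the condition on Betti numbers, and Section 5 the classification of triples.

\section{Background and Preliminary Results}

Fix $d\ge1$, and put $s=d+1$ and $\bR=k[x_1,\dots,x_n]$. Monomials are ordered lexicographically with $x_1>\dots>x_r$. If $A$ is level of socle degree at least $s$, then $A/A_{>s}$ is level, so we may always assume that the socle degree is $s$. We use the following standard results.

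\begin{thm}\label{T:known}
Let $I\subsetneq R$ be a homogeneous ideal, $h_i=\dim (R/I)_i$, and $L$ a general linear form.
\begin{itemize}
\item[(a)] {\rm(Macaulay, \cite[\S4.2]{BH})} The Hilbert functions of nonzero graded quotients of $R$ are the $O$-sequences with $h_1\le r$. Each of them is attained by a unique lex-segment ideal.
\item[(b)] {\rm(Green, \cite{G1})} $\dim(R/(I,L))_i\le\dim(R/(I^\lex,x_r))_i=((h_i)_{(i)})^{-1}_{0}$ for $i\ge1$.
\item[(c)] {\rm(\cite{G2})} The reverse lexicographic generic initial ideal $\Gin(I)$ is strongly stable, and is the flat limit of a one-parameter family of ${\rm GL}_r$-translates of $I$. The rings $R/(I,L)$ and $R/(\Gin(I),x_r)$ have the same Hilbert function.
\item[(d)] {\rm(Gotzmann, \cite{Go})} If $h_{i+1}=((h_i)_{(i)})^1_1$, then the ideal generated by $I_i$ agrees with $I$ in degree $i+1$ and attains Macaulay's bound in all later degrees.
\item[(e)] {\rm(Eliahou--Kervaire, \cite{EK})} If $I$ is stable, then $\beta_{i,j}(I)=\sum_T\binom{\max(T)-1}{i}$. Here $T$ runs over the minimal monomial generators of degree $j-i$, and $\max(T)$ is the largest index of a variable dividing $T$.
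\item[(f)] {\rm(\cite{GMR})} A finite $O$-sequence whose entry of degree $1$ is at most $n$ is the first difference of the Hilbert function of a finite set of points in $\mathbb P^n_k$.
\end{itemize}
\end{thm}

For $0\le m\le\dim\bR_s$, let $E(m)$ be the set of the $m$ smallest monomials of $\bR_s$, and let $\OO(m)$ be the set of their divisors. Let $J(m)\subseteq R$ be the ideal generated by the monomials of $\bR$ of degree at most $s$ that are not in $\OO(m)$.

\begin{lem}\label{L:lex}
Let $0\le i\le s$.
\begin{itemize}
\item[(a)] A monomial $w\in\bR_i$ lies in $\OO(m)$ if and only if $wx_n^{s-i}\in E(m)$. The monomials of degree $i$ in $\OO(m)$ are the $\sigma_i(m)$ smallest ones of $\bR_i$.
\item[(b)] If $B$ is a graded quotient of $\bR$ with $\dim B_s=m$, then $\dim B_i\ge\sigma_i(m)$.
\item[(c)] $J(m):x_r=J(m)$, and $J(m)_i$ is a lex-segment of codimension $P_i(m)$ in $R_i$.
\end{itemize}
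\end{lem}

\begin{proof}
(a) If $w$ divides $v\in E(m)$, then $wx_n^{s-i}\le v$. This gives the first claim, and shows that these $w$ are the smallest monomials of $\bR_i$. Write $m=\sum_j\binom{m_j}{j}$ for the expansion $m_{(s)}$. Then $E(m)$ is a disjoint union of blocks, one for each $j$ (see \cite[\S4.2]{BH}). The $j$-th block is a fixed monomial not divisible by $x_n$, multiplied by all monomials of degree $j$ in the last $m_j-j+1$ variables. Exactly $\binom{m_j-t}{j-t}$ of its elements are divisible by $x_n^t$. Now take $t=s-i$.

(b) By Macaulay's theorem we may assume that $B$ is defined by a lex-segment ideal. Then all elements of $\OO(m)$ are standard monomials.

(c) The generators of $J(m)$ do not involve $x_r$. A monomial $wx_r^e$ of degree $i$, with $w\in\bR$, is outside $J(m)$ if and only if $w\in\OO(m)$, that is, $wx_n^{s-\deg w}\in E(m)$. This gives the codimension. The map $wx_r^e\mapsto wx_n^{s-\deg w}$ is weakly order preserving, so $J(m)_i$ is a lex-segment.
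\end{proof}

The numbers $\sigma_i(m)$ do not depend on $n$. So part (a), applied in sufficiently many variables, gives $0\le\sigma_i(m+1)-\sigma_i(m)\le1$ for all $m\ge0$. We have $\sigma_s(m)=m$ and $P_i(\dim\bR_s)=N_i$. Moreover
\begin{equation}\label{small}
\sigma_i(m)=\min\{m,i+1\},\qquad P_d(m)=md+1-\binom{m-1}{2}\qquad\text{for }1\le m\le d+2 .
\end{equation}
Since $\Phi_t(\kappa+1)\ge\Phi_t(\kappa)+1$, for every fixed $\delta\in\mathbb Z$ the function
\begin{equation}\label{mono}
m\longmapsto\Phi_t(m-\delta)-\sigma_i(m)\quad\text{is nondecreasing for }m\ge\max\{0,\delta\}.
\end{equation}

The next lemma is a special case of Hulett's theorem \cite{Hu}. Its proof is the argument of \cite[Theorem 3.5]{Z2}.

\begin{lem}\label{L:module}
If $Q$ is a finitely generated graded $\bR$-module generated in degree $0$, then $\dim Q_t\le\Phi_t(\dim Q_1)$ for all $t\ge1$.
\end{lem}

\begin{proof}
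Adjoining the generators one at a time filters $Q$ with cyclic quotients generated in degree $0$. Let $e_j\le n$ be the dimension of the $j$-th quotient in degree $1$. Then $\sum e_j=\dim Q_1$ and $\dim Q_t\le\sum_j\binom{e_j+t-1}{t}$. The function $e\mapsto\binom{e+t-1}{t}$ is convex on the nonnegative integers and vanishes at $0$. So the sum is largest when all but one of the nonzero $e_j$ equal $n$.
\end{proof}

The same description of $\Phi_2$ as a maximum gives $\lfloor3\kappa/2\rfloor\le\Phi_2(\kappa)\le r\kappa/2$. The first inequality is an equality if $r=3$.

Let $R$ act on $S=k[y_1,\dots,y_r]$ by differentiation, denoted by $\circ$. The level quotients $A=R/I$ of socle degree $s$ correspond to the nonzero submodules $M\subset S$ generated in degree $s$. Here $I={\rm Ann}(M)$, and $M_i=I_i^\perp$ is dual to $A_i$. Let $M(m)$ be the submodule generated by $J(m)_s^\perp$. Since $J(m):x_r=J(m)$, we have $M(m)_i=J(m)_i^\perp$ for $i\le s$. The following is a variant of \cite[Theorem 4.8A]{Ia}.

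\begin{lem}\label{L:add}
Let $M\subset S$ be generated in degree $s$, with $M=0$ allowed, and let $I={\rm Ann}(M)$. Let $F=Y_1^s+\dots+Y_p^s$, where the $Y_j$ are general linear forms in $y_1,\dots,y_e$. Let $\pi$ be the substitution $x_{e+1}=\dots=x_r=0$. For $0\le i\le s$ and $t=s-i$,
$$
\dim(M+R\circ F)_i-\dim M_i=\min\Big\{p,\ \binom{e-1+t}{t},\ \dim\pi(I_i)\Big\}.
$$
In particular:
\begin{itemize}
\item[(a)] if $e=r$, then $\dim(M+R\circ F)_i=\min\{N_i,\ \dim M_i+\min\{p,N_t\}\}$;
\item[(b)] if $M=M(m)$ and $\dim J(m)_i\ge N_t$, then the increase is $\min\{p,\binom{e-1+t}{t}\}$.
\end{itemize}
\end{lem}

\begin{proof}
The increase is the rank of the pairing
$$
I_i\times R_t\to k,\qquad (f,g)\mapsto fg\circ F=s!\sum_j f(Y_j)\,g(Y_j),
$$
where forms are evaluated at the coefficient vector of $Y_j$. The pairing factors through $\pi(I_i)\times\pi(R_t)$, so its rank is at most the stated minimum $\nu$. Choose subspaces of dimension $\nu$ in $\pi(I_i)$ and in $\pi(R_t)$. General $Y_1,\dots,Y_\nu$ impose independent conditions on both. So the rank is $\nu$ when the other $Y_j$ are zero, and hence also for general $Y_j$.

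Part (a) is immediate. In (b) we have $i\ge t$, and the lex-segment $J(m)_i$ contains $x_1^{i-t}R_t$. Hence $\dim\pi(I_i)\ge\binom{e-1+t}{t}$.
\end{proof}

\section{$O$-sequences with Prescribed $h_d$ and $h_{d+1}$}

For a graded quotient $A$ of $R$ and a general linear form $L$, put
$$
\ell_i=\dim(A/LA)_i,\qquad z_i=\dim(0:_AL)_i,\qquad\text{so that}\quad h_i-h_{i-1}=\ell_i-z_{i-1}.
$$
Green's theorem is equivalent to $h_s\ge(\,(\ell_s)_{(s)})^1_0=P_s(\ell_s)$. We add a term to this inequality.

\begin{thm}\label{T:green}
If $A=R/I$ has no socle in degree $d$, then
$$
rh_s-h_d\ \ge\ nP_s(\ell_s)+\ell_s,\qquad\text{that is,}\qquad h_s\ \ge\ P_s(\ell_s)+\frac{z_d}{r-1}.
$$
\end{thm}

\begin{proof}
Put $\ell=\ell_s$ and $W=I_s^\perp\subset S_s$. Since $A$ has no socle in degree $d$, we have $\dim R_1\circ W=h_d$. So $rh_s-h_d$ is the dimension of the kernel of $R_1\otimes W\to S_d$. For a subspace $V\subset S_s$ and a linear form $L$, let $V^L=\{F\in V\mid L\circ F=0\}$. Then $\dim W^L\ge\ell$ for every $L$, with equality for general $L$. The subspaces $L\otimes W^L$ lie in the kernel above, and we estimate their span by degeneration.

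\medskip\noindent{\em Step 1.} By Theorem~\ref{T:known}(c) there is a family $W_\tau$, $\tau\in\mathbb A^1$, of subspaces of $S_s$ in which $W_\tau$ is a ${\rm GL}_r$-translate of $W$ for $\tau\ne0$, and $W_0=\Gin(I)_s^\perp$. Moreover $\bar W:=W_0^{x_r}=W_0\cap k[y_1,\dots,y_n]$ has dimension $\ell$.

The space $W_0$ is spanned by monomials. By strong stability it is preserved by $y_j\,\partial/\partial y_i$ for $i<j$. Regard $D\in\bR_1$ as a derivation of $S$. Then $\exp(-y_rD)$ is an automorphism of $W_0$, and
$$
(x_r+D)\circ\exp(-y_rD)F=\exp(-y_rD)(x_r\circ F).
$$
Hence $W_0^{x_r+D}=\exp(-y_rD)\bar W$ has dimension $\ell$ for every $D$. Put
$$
T=\sum_{D\in\bR_1}(x_r+D)\otimes W_0^{x_r+D}\ \subset\ R_1\otimes S_s .
$$

\medskip\noindent{\em Step 2.} We claim that $rh_s-h_d\ge\dim T$. Finitely many forms $L_j=x_r+D_j$ suffice to span $T$. For $\tau$ near $0$ we have $\dim W_\tau^{L_j}\le\ell$ by semicontinuity. We also have $\dim W_\tau^{L_j}\ge\ell$, because $W_\tau$ is a translate of $W$ for $\tau\neq0$. So the spaces $W_\tau^{L_j}$ form a vector bundle near $\tau=0$. It follows that
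$$
\dim\sum_jL_j\otimes W_\tau^{L_j}\ \ge\ \dim T
$$
for $\tau$ near $0$. The sum on the left lies in the kernel of $R_1\otimes W_\tau\to S_d$. For $\tau\ne0$ this kernel has dimension $rh_s-h_d$, which proves the claim.

\medskip\noindent{\em Step 3.} Let $\psi:T\to\bR_1\otimes S_s$ be induced by setting $x_r=0$ in the first factor. Its kernel contains $x_r\otimes\bar W$, of dimension $\ell$. Its image contains $D\otimes\exp(-y_rD)F$ for all $D\in\bR_1$ and $F\in\bar W$. Scaling $D$ and separating the homogeneous components, we get
$$
D\otimes y_r^j\,(D^j\circ\bar W)\ \subset\ \psi(T)\qquad\text{for all }D\in\bR_1\text{ and }0\le j\le s .
$$
Put $\bar W_j=\bR_j\circ\bar W$. If a monomial $v$ of degree $s-j$ divides a monomial of $\bar W$, then $vy_n^j\in\bar W$ by strong stability. Hence $x_n^j\circ\bar W=\bar W_j$, and so $D^j\circ\bar W=\bar W_j$ for all $D$ in a dense open subset of $\bR_1$. These $D$ span $\bR_1$. Therefore
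$$
\psi(T)\ \supset\ \bigoplus_{j=0}^s\bR_1\otimes y_r^j\,\bar W_j .
$$
Lemma~\ref{L:lex}(b), applied to $\bR/{\rm Ann}(\bar W)$, gives $\dim\bar W_j\ge\sigma_{s-j}(\ell)$. Thus $\dim T\ge\ell+nP_s(\ell)$. The second form of the inequality follows from $z_d=\ell+h_d-h_s$.
\end{proof}

\begin{rem}
The hypothesis on the characteristic is needed. In characteristic $2$, the algebra $k[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$ has $h_2=3$ and $\ell_2=z_1=1$, while $P_2(1)=3$ for $s=2$.
\end{rem}

\begin{lem}\label{L:step}
If $A$ is level of socle degree at least $s$, then for $1\le t\le s$,
$$
z_{s-t}\le\Phi_t(z_d)\qquad\text{and}\qquad h_{s-t}-h_{s-t+1}\le\Phi_t(z_d)-\sigma_{s-t+1}(\ell_s).
$$
\end{lem}

\begin{proof}
We may assume that the socle degree is $s$. Let $M$ be the inverse system of $A$. Then $M/L\circ M$ is a module over $R/(L)\cong\bR$, generated in degree $s$, and its part of degree $i$ is dual to $(0:_AL)_i$. Lemma~\ref{L:module} gives the first inequality. The second follows from it and from Lemma~\ref{L:lex}(b) for $A/LA$.
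\end{proof}

Now let $b,c$ be positive integers with $b\le rc$. Define
\begin{equation}\label{lambda}
\lambda=\max\{m\ge0\mid nP_s(m)+m\le rc-b\},\qquad\kappa=\lambda+b-c .
\end{equation}
The function $nP_s(m)+m$ is increasing. Writing $z=m+b-c$, we have
\begin{equation}\label{equiv}
m\le\lambda\iff c\ge P_s(m)+\lceil z/n\rceil\iff b\ge P_d(m)+z+\lceil z/n\rceil .
\end{equation}
Call $(b,c)$ {\em admissible} if $b\le\min\{rc,N_d\}$, $c\le N_s$ and $\kappa\ge0$. In that case $P_s(\lambda)\le c\le N_s$, so $\lambda\le\dim\bR_s$ and $J(\lambda)$ is defined. For an admissible pair and $0\le i\le s$, put
$$
U_i=c+\sum_{t=1}^{s-i}\Phi_t(\kappa)-\sum_{j=i+1}^{s}\sigma_j(\lambda),\qquad H_i=\min\{N_i,U_i\}.
$$
Thus $H_s=c$, $H_d=b$, and $U_{d-1}=b+\Phi_2(\kappa)-\sigma_d(\lambda)$.

\begin{thm}\label{T:max}
Let $b$ and $c$ be positive integers.
\begin{itemize}
\item[(a)] If a level quotient of $R$ has $h_d=b$ and $h_{d+1}=c$, then $(b,c)$ is admissible and $h_i\le H_i$ for all $i\le d+1$.
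\item[(b)] If $(b,c)$ is admissible, and $\kappa=0$ or $\kappa\ge r-1$, then $(H_0,\dots,H_{d+1})$ is level.
\item[(c)] If $r=3$ and $(b,c)$ is admissible, then there is an entrywise largest Hilbert function of a level quotient of $R$ ending in $(b,c)$. Its entries are $H_i$, unless $(\lambda,\kappa)=(0,1)$, when they are $\min\{H_i,c+i\}$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Theorem~\ref{T:green} gives $b\le rc$ and $\ell_s\le\lambda$. Hence $\kappa\ge\ell_s+b-c=z_d\ge0$. By Lemma~\ref{L:step} and \eqref{mono}, we have $h_{s-t}-h_{s-t+1}\le\Phi_t(\kappa)-\sigma_{s-t+1}(\lambda)$. Summing over $t$ gives $h_i\le U_i$.

(b) Write $\kappa=qn+\rho$ with $0\le\rho<n$, and put $\varepsilon=c-P_s(\lambda)$. By \eqref{equiv}, $\varepsilon\ge\lceil\kappa/n\rceil$. Adjoin to $M(\lambda)$, in this order, the following $\varepsilon$ forms of degree $s$:
\begin{itemize}
\item if $\rho>0$, one sum of $N_s$ powers of general linear forms in $y_1,\dots,y_{\rho+1}$;
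\item $q$ sums of $N_s$ powers of general linear forms in all the variables;
\item $\varepsilon-\lceil\kappa/n\rceil$ powers of general linear forms.
\end{itemize}
Fix $i$ and put $t=s-i$. Summing the binomial coefficients in \eqref{defs} gives
$$
U_i=P_i(\lambda)+\varepsilon+q(N_t-1)+\Big(\binom{\rho+t}{t}-1\Big).
$$
If $\rho=0$ or $\dim J(\lambda)_i\ge N_t$, Lemma~\ref{L:add} shows that the new module has dimension $\min\{N_i,U_i\}$ in degree $i$. Otherwise $\rho>0$, so that $q\ge1$ by hypothesis, and $P_i(\lambda)+N_t>N_i$. Then a single form of the second kind brings the dimension up to $N_i$. Also $U_i\ge P_i(\lambda)+N_t$, so $H_i=N_i$.

(c) By (a) and (b) we may assume $\kappa=1$. Then $\Phi_t(\kappa)=1$ for all $t$.

Suppose first that $\lambda\ge1$. Put $m=\lambda-1=c-b$, and adjoin $c-P_s(m)$ general powers to $M(m)$. The resulting Hilbert function is $h_i=\min\{N_i,\,c-\sum_{j>i}\sigma_j(m)\}$, and it ends in $(b,c)$. If $i\ge m-1$, then \eqref{small} gives $\sigma_j(m)=\sigma_j(\lambda)-1$ for all $j>i$, so $h_i=H_i$. If $i<m-1$, then $P_i(m)=N_i$, so $h_i=N_i$, and $H_i=N_i$ by (a).

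Suppose now that $\lambda=0$, so that $U_i=c+s-i$. By Lemma~\ref{L:add}, a general form in $y_1,y_2$ together with $c-1$ general powers gives the entries $\min\{H_i,c+i\}$. It remains to show that every level algebra ending in $(b,c)$ has $h_i\le c+i$. We have $\ell_s=0$ and $z_d=1$, so $z_j\le1$ for all $j\le d$. Let $j_0$ be the least $j$ with $z_j\ne0$, and choose $0\ne f\in A_{j_0}$ with $Lf=0$. As $A$ is level, $fA_{s-j_0}\ne0$. Hence $\ell_j\ge1$ for all $j\le s-j_0$, and
$$
h_i=c+\sum_{j=i}^{d}z_j-\sum_{j=i+1}^s\ell_j\ \le\ c+(s-j_0)-(s-j_0-i)=c+i.\qedhere
$$
\end{proof}

For $c=2$, $d\ge 2$ and $r<b\le\min\{2r,N_d\}$ we have $\lambda=0$ and $\kappa\ge r-1$, and we recover Zanello's bound. For $0<\kappa<r-1$ an entrywise largest sequence need not exist, as the next example shows. Algebras of type $2$ with $h_1>h_d$ in more than seven variables are mentioned in \cite[\S3]{Z2}, where they are credited to Coolen.

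\begin{exmp}\label{E:nomax}
Let $r\ge8$, $d\ge3$ and $(b,c)=(7,2)$. A general form in $y_1,\dots,y_6$ together with $y_7^s$ gives $h_{d-1}=22$. The two forms
$$
y_3y_1^d+y_4y_1^{d-1}y_2+y_5y_2^d,\qquad y_6y_1^d+y_7y_1^{d-1}y_2+y_8y_2^d
$$
give $h_1=8$. Both algebras end in $(7,2)$. We show that no level algebra ending in $(7,2)$ has both $h_{d-1}\ge22$ and $h_1\ge8$.

Let $F,G$ generate the inverse system $M$, labelled so that $m=\dim R_1\circ F\ge4$. Since $M/R\circ F$ is cyclic, $h_{d-1}\le\binom{m+1}2+\binom{8-m}2$. So $h_{d-1}\ge22$ forces either $m=7$, or $m=6$ and $\dim R_2\circ F=21$. Suppose that $x,x'\in R_1$ satisfy $x\circ F=0$ and $x\circ G=x'\circ F$. Then $R_1x'\circ F=xR_1\circ G$ has dimension at most $7-m$, because $x$ kills $R_1\circ F$. If $x'\circ F\ne0$, this dimension is positive when $m=7$, and equals $6$ when $m=6$. Hence $x\circ G=x'\circ F=0$. Thus $x\mapsto x\circ G$ embeds ${\rm Ann}(F)_1/I_1$ in $M_d/R_1\circ F$, and $h_1\le m+(7-m)=7$.
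\end{exmp}

\section{$O$-sequences with the Condition $\beta_{r-2,d+r-1}(I^\lex)=\beta_{r-1,d+r-1}(I^\lex)$}

For a level algebra of socle degree greater than $d$, cancellation gives $\beta_{r-2,d+r-1}(I^\lex)\ge\beta_{r-1,d+r-1}(I^\lex)$. For $r=3$, necessary conditions in the case of equality are given in \cite[\S3]{AS2}. We strengthen the inequality and settle the case of equality for all $r$.

\begin{thm}\label{T:betti}
Let $R/I$ be an Artinian algebra with $h_{d+1}\ne0$, and write $\beta_{i,j}=\beta_{i,j}(I^\lex)$.
\begin{itemize}
\item[(a)] If $(h_0,\dots,h_{d+1})$ is level, then
$\beta_{r-2,d+r-1}-\beta_{r-1,d+r-1}\ge\frac{r-2}{2}\,\beta_{r-1,d+r}$.
\item[(b)] If $\beta_{r-2,d+r-1}=\beta_{r-1,d+r-1}$, then $(h_0,\dots,h_{d+1})$ is level if and only if it is differentiable.
\end{itemize}
\end{thm}

\begin{proof}
Let $B=R/I^\lex$, and put $\ell'_i=\dim(B/x_rB)_i$ and $z'_i=\dim(0:_Bx_r)_i$. For a stable ideal, the number of minimal generators of degree $i+1$ divisible by the last variable equals the dimension in degree $i$ of the kernel of that variable \cite[Lemma 3.8]{AS1}. Apply this to $B$. Theorem~\ref{T:known}(e) gives
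$$
\beta_{r-1,d+r-1}=z'_{d-1}=h_{d-1}-h_d+\ell'_d,\qquad\beta_{r-1,d+r}=z'_d=h_d-h_s+\ell'_s .
$$
Now apply it to $B/x_rB$. By Lemma~\ref{L:lex}(a), multiplication by $x_n$ from degree $d$ to degree $s$ has rank $\sigma_d(\ell'_s)$. So there are $\ell'_d-\sigma_d(\ell'_s)$ generators $T$ of degree $s$ with $\max(T)=n$, and
$$
\beta_{r-2,d+r-1}=(r-1)z'_d+\ell'_d-\sigma_d(\ell'_s).
$$

(a) Let $A$ be a level algebra with this Hilbert function. Green's theorem gives $\ell_s\le\ell'_s$, and hence $z_d\le z'_d$. By Lemma~\ref{L:step} and \eqref{mono}, $h_{d-1}-h_d\le\Phi_2(z'_d)-\sigma_d(\ell'_s)$. Therefore
$$
\beta_{r-2,d+r-1}-\beta_{r-1,d+r-1}\ \ge\ (r-1)z'_d-\Phi_2(z'_d)\ \ge\ \frac{r-2}2\,z'_d .
$$

(b) If the sequence is level, then $z'_d=0$ by (a), so $z_d=0$. By Lemma~\ref{L:step}, $z_i=0$ for all $i\le d$. Thus the first difference of the sequence is the Hilbert function of $A/LA$. Conversely, a differentiable $O$-sequence is the Hilbert function of a truncated coordinate ring of points, by Theorem~\ref{T:known}(f). Such a truncation is level.
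\end{proof}

\section{$O$-sequences with the Condition $h_{d-1}\ge h_d$ or $h_d\le2h_{d+1}$}

We call a triple $(a,b,c)$ of positive integers {\em level} if some level quotient of $R$ has $(h_{d-1},h_d,h_{d+1})=(a,b,c)$. We first construct the triples with large $a$.

\begin{pro}\label{P:interval}
Let $d\ge2$, let $(b,c)$ be admissible, and let $b-\sigma_d(\lambda)\le a\le H_{d-1}$. If $0<\kappa<n$, assume also that $\dim J(\lambda)_{d-1}\ge N_2$. Then $(a,b,c)$ is level.
\end{pro}

\begin{proof}
Keep $q$, $\rho$ and $\varepsilon$ as in the proof of Theorem~\ref{T:max}. Put $u=a-b+\sigma_d(\lambda)$, so that $0\le u\le\Phi_2(\kappa)=q\binom r2+\binom{\rho+1}2$. We have
\begin{equation}\label{abc}
(a,b,c)=\big(P_{d-1}(\lambda),P_d(\lambda),P_s(\lambda)\big)+(\varepsilon+\kappa+u,\ \varepsilon+\kappa,\ \varepsilon).
\end{equation}
Write $u=u_0+u_1+\dots+u_q$, where $0\le u_0\le\binom{\rho+1}2$ and $0\le u_j\le\binom r2$ for $j\ge1$, and where $u_0$ is as small as possible.

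If $u_0>0$, then $\dim J(\lambda)_{d-1}\ge N_2$. For $q=0$ this is the hypothesis. For $q\ge1$ the minimality of $u_0$ gives $u\ge\binom r2$, and so
$$
\dim J(\lambda)_{d-1}\ \ge\ a-P_{d-1}(\lambda)=\varepsilon+\kappa+u\ \ge\ 1+n+\binom r2=N_2 .
$$

Adjoin to $M(\lambda)$, in this order, the following forms of degree $s$:
\begin{itemize}
\item if $\rho>0$, a sum of $\rho+1+u_0$ powers of general linear forms, taken in $y_1,\dots,y_{\rho+1}$ if $u_0>0$ and in all the variables if $u_0=0$;
\item for each $j=1,\dots,q$, a sum of $r+u_j$ powers of general linear forms;
\item $\varepsilon-\lceil\kappa/n\rceil$ powers of general linear forms.
\end{itemize}
We apply Lemma~\ref{L:add}, using part (b) for the first form when $u_0>0$ and part (a) in all other cases. The three kinds of forms raise the dimensions in degrees $d-1,d,s$ by
$$
(\rho+1+u_0,\ \rho+1,\ 1),\qquad(r+u_j,\ r,\ 1),\qquad(1,1,1)
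$$
respectively, as long as the totals do not exceed $(N_{d-1},N_d,N_s)$. The increases add up to the last term of \eqref{abc}. Since $a\le N_{d-1}$, $b\le N_d$ and $c\le N_s$, the result is $(a,b,c)$.
\end{proof}

\begin{thm}\label{T:triples}
Let $d\ge4$, and let $a,b,c$ be positive integers such that
$$
\text{\rm(i)}\ \ a\ge b,\qquad\text{or}\qquad\text{\rm(ii)}\ \ b\le\min\{2c,\ N_d-N_3\}.
$$
Then $(a,b,c)$ is level if and only if $(b,c)$ is admissible, $b\le(a_{(d-1)})^1_1$, and
$$
a\ \le\ \min\{N_{d-1},\ b+\Phi_2(\kappa)-\sigma_d(\lambda)\}.
$$
\end{thm}

\begin{proof}
The conditions are necessary by Macaulay's theorem and Theorem~\ref{T:max}(a). Assume that they hold, and put $J=J(\lambda)$.

\medskip\noindent{\bfseries\em Case 1.} Suppose $a\ge b-\sigma_d(\lambda)$. By Proposition~\ref{P:interval}, it is enough to show that $\dim J_{d-1}\ge N_2$ when $0<\kappa<n$.

If (i) holds, then $\sigma_d(\lambda)\le\Phi_2(\kappa)\le\binom n2$. The monomials of degree $d$ in $x_2,\dots,x_n$ are the smallest ones of $\bR_d$, and there are at least $\binom n2$ of them. By Lemma~\ref{L:lex}(a), $x_1x_n^{d-1}\notin\OO(\lambda)$, and therefore $x_1\notin\OO(\lambda)$. So $x_1\in J$, and $\dim J_{d-1}\ge N_{d-2}\ge N_2$.

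If (ii) holds, then $\dim J_d=N_d-P_d(\lambda)\ge N_d-b\ge N_3$. So the lex-segment $J_d$ contains $x_1^{d-3}x_r^3$. Hence $x_1^{d-3}\in J$, and again $\dim J_{d-1}\ge N_2$.

\medskip\noindent{\bfseries\em Case 2.} Suppose $\mu:=b-a>\sigma_d(\lambda)$. Then $a<b$, so (ii) holds. By Macaulay's theorem there is a lex-segment ideal with $a$ standard monomials in degree $d-1$ and $b$ in degree $d$. At most $a$ of the latter are divisible by $x_r$. So $\mu\le\dim\bR_d$, and the $\mu$ smallest monomials of $\bR_d$ are standard. Let $\OO'$ be the set of their divisors. For $w\in\OO'$, the monomial $wx_r^{d-\deg w}$ is standard as well. Hence $|\OO'|\le b$.

Put $\delta=\max\{0,c-b\}$. Since $\kappa\ge0$ we have $\delta\le\lambda$, so $\sigma_d(\delta)\le\mu$. By Lemma~\ref{L:lex}(a), the set $\OO'\cup E(\delta)$ is closed under taking divisors. Theorem~\ref{T:known}(f) then gives a set of $|\OO'|+\delta$ points of $\mathbb P^n$ with Hilbert function
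$$
(|\OO'|-\mu,\ |\OO'|,\ |\OO'|+\delta)
$$
in degrees $d-1,d,s$. Add $b-|\OO'|$ general points. We obtain a set $X$ of $b+\delta$ points with Hilbert function $(a,b,b+\delta)$ in these degrees. View the points as linear forms $Y\in S_1$. The value of the Hilbert function in degree $i$ is then the dimension of the span of the powers $Y^i$.

If $c\ge b$, the powers $Y^s$ generate the required inverse system. If $c<b$, split $X$ into $b-c$ pairs and $2c-b$ single points. Take the generator $Y^s+Y'^s$ for each pair and $Y^s$ for each single point. These $c$ forms are linearly independent. The first derivatives of $Y^s+Y'^s$ span $\langle Y^d,Y'^d\rangle$, so the first derivatives of all the generators span $\langle Y^d\mid Y\in X\rangle$. We obtain $(a,b,c)$.
\end{proof}

The following form of the result contains the thresholds of \cite{AS1} and \cite{AS2}.

\begin{thm}\label{T:threshold}
Let $d\ge4$, $b\ge1$ and $\alpha,\delta\ge0$. Let $\kappa^*\ge0$ be the least integer with $\Phi_2(\kappa^*)\ge\alpha+\sigma_d(\kappa^*+\delta)$. Then $(b+\alpha,\,b,\,b+\delta)$ is level if and only if
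$$
P_d(\kappa^*+\delta)+\kappa^*+\lceil\kappa^*/n\rceil\ \le\ b\ \le\ N_{d-1}-\alpha .
$$
\end{thm}

\begin{proof}
The integer $\kappa^*$ exists, because $\Phi_2(z)\ge\lfloor3z/2\rfloor$ and $\sigma_d(m)\le m$. Put $a=b+\alpha$ and $c=b+\delta$. By \eqref{equiv}, the left inequality says that $\kappa\ge\kappa^*$. By \eqref{mono}, this holds if and only if $\kappa\ge0$ and $a\le b+\Phi_2(\kappa)-\sigma_d(\lambda)$. The right inequality says that $a\le N_{d-1}$.

So both inequalities are necessary. If they hold, then $P_d(\delta)\le b<N_d$. This gives $\delta<\dim\bR_s$, and hence $c\le N_s$. Thus $(b,c)$ is admissible, and Theorem~\ref{T:triples}(i) applies.
\end{proof}

\begin{exmp}
For $(\alpha,\delta)=(1,0)$ and $(0,1)$ we have $\kappa^*=2$ for every $r$. The lower bounds are $2d+4$ and $3d+3$ respectively. For $r=3$ and $1\le m:=2\alpha+3\delta\le d+1$, we have $\kappa^*=2(\alpha+\delta)$, and the lower bound is
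$$
md+1-\binom{m-1}2+3(\alpha+\delta).
$$
The table in the introduction is computed in the same way from \eqref{small}. Whenever $\kappa^*\ge r-1$, the algebra we construct has codimension exactly $r$, because one of its generators involves all the variables.
\end{exmp}

The next example shows that the hypotheses $d\ge4$ and $b\le N_d-N_3$ cannot be removed from Theorem~\ref{T:triples}.

\begin{exmp}\label{E:fail}
Let $r=4$. We may assume that $k$ is algebraically closed. We write $\bar I$ for the image of $I$ modulo a general linear form.

(a) Let $d=3$ and $(a,b,c)=(9,7,6)$. Then $\lambda=1$, $\kappa=2$ and $H_2=9$, so the numerical conditions hold. Suppose that a level algebra $R/I$ has these values. Lemma~\ref{L:step} and its proof force $\ell_4=\ell_3=1$. By Gotzmann's theorem, a general plane meets the zero set of $I_4$ in exactly one point. So this zero set contains a line, with ideal $\mathfrak a$, and $I_i\subset\mathfrak a_i$ for $i\le4$. Divide the inverse system of $I$ by the submodule generated by $\mathfrak a_4^\perp$. The quotient is cyclic and has dimension $7-4=3$ in degree $3$. Hence it is killed by a linear form $x\ne0$. Then $x\mathfrak a_1\subset I$ and $h_2\le8$, a contradiction.

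(b) Let $d\ge4$ and $(a,b,c)=(N_{d-1}-1,\ N_d-8,\ N_s-19)$. Then $\lambda=\dim\bR_s-10$, $J(\lambda)=(x_1^{d-2})$, $\kappa=1$ and $H_{d-1}=a$. So the numerical conditions hold, and $b\le2c$. Suppose that a level algebra $R/I$ has these values. The largest element of $E(\lambda)$ is $x_1^{d-3}x_2^4$, so $\sigma_d(\lambda-1)=\sigma_d(\lambda)$. Lemma~\ref{L:step} and its proof then force $\ell_s=\lambda$ and $\ell_d=\sigma_d(\lambda)$.

By Gotzmann's theorem, the forms of $\bar I_s$ have a greatest common divisor of degree $d-2$. Since the plane is general, so do the forms of $I_s$. Write $I_s=fV$ with $\deg f=d-2$, where $V$ has codimension $1$ in $R_3$. As $R/I$ is level, $I$ agrees with $f\mathfrak b$ in degrees at most $s$, where $\mathfrak b$ is the Gorenstein ideal of socle degree $3$ with $\mathfrak b_3=V$. From $\dim I_d=8$ we see that $R/\mathfrak b$ has Hilbert function $(1,2,2,1)$. Hence $\dim I_{d-1}=2$, a contradiction.
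\end{exmp}

We close with two consequences that need no restriction on $d$.

\begin{cor}\label{C:3d}
Let $A$ be a level algebra of any codimension, of socle degree greater than $d$.
\begin{itemize}
\item[(a)] If $h_d<h_{d+1}$ and $h_d\le3d+2$, then $h_0<h_1<\dots<h_{d+1}$.
\item[(b)] If $h_d\le h_{d+1}$ and $h_d\le2d+3$, then $h_0\le h_1\le\dots\le h_{d+1}$.
\end{itemize}
\end{cor}

\begin{proof}
Put $\delta=h_{d+1}-h_d$, so that $\ell_s=z_d+\delta$. Theorem~\ref{T:green} gives
\begin{equation}\label{last}
h_d\ge P_d(\ell_s)+z_d+\lceil z_d/n\rceil .
\end{equation}
If $z_d\ge2$, this yields $h_d\ge P_d(3)+3=3d+3$ in case (a), and $h_d\ge P_d(2)+3=2d+4$ in case (b). So $z_d\le1$, and $\Phi_t(z_d)=z_d$ for all $t$. By Lemma~\ref{L:step}, for $1\le j\le s$,
$$
h_j-h_{j-1}\ \ge\ \sigma_j(\ell_s)-z_d\ \ge\ \min\{z_d+\delta,2\}-z_d\ \ge\ \min\{\delta,1\}.\qedhere
$$
\end{proof}

\begin{cor}
Every level $O$-sequence of codimension $3$ and socle degree at most $8$ is unimodal. In socle degree $9$, the only one that is not unimodal is Zanello's example \cite{Z1}
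$$
(1,3,6,10,15,21,28,27,27,28).
$$
\end{cor}

\begin{proof}
If the sequence is not unimodal, there are $i<d$ with $h_i>h_d<h_{d+1}$. By the previous proof, $z_d\ge2$, $\ell_s\ge z_d+1$ and $h_d\ge3d+3$. Since $z_d>0$, Theorem~\ref{T:green} gives $P_s(\ell_s)<N_s$. So $\ell_s\le d+1$ and $\sigma_d(\ell_s)=\ell_s$.

Suppose that $h_{d-1}>h_d$. Lemma~\ref{L:step} gives $\lfloor3z_d/2\rfloor\ge z_d+2$, so $z_d\ge4$ and $\ell_s\ge5$. By \eqref{last}, $5d+2\le h_{d-1}\le\binom{d+1}2$, and hence $d\ge10$.

Otherwise $i\le d-2$, so $3d+4\le h_i\le\binom d2$ and $d\ge8$. If the socle degree is $9$, then $d=8$, $h_6=28$, $h_8=27$ and $h_7\le27$. Now \eqref{last} forces $z_8=2$ and $\ell_9=3$, so $h_9=28$. Finally $h_6-h_7\le\Phi_3(2)-3=1$ by Lemma~\ref{L:step}, so $h_7=27$.
\end{proof}

\end{document}
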